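# Log-concavity of the first complex Monge–Ampère eigenfunction fails in every dimension above two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zhou proved that the first eigenfunction of the complex Monge–Ampère operator on a smooth strongly convex domain in $\mathbb C^2$ is log-concave. Chen, Li and Ma extended this to the complex $2$-Hessian operator in $\mathbb C^n$. We settle all remaining cases. For every $3\le k\le n$ we construct a strongly convex domain in $\mathbb C^n$ whose first complex $k$-Hessian eigenfunction has a nonconvex sublevel set. We also show that log-concavity fails for the real $k$-Hessian operator whenever $3\le k\le n-1$, which completes the real classification. Finally, we prove that the Brunn–Minkowski inequality for the complex Monge–Ampère eigenvalue nevertheless holds in every dimension for circled domains.

## 1. Introduction

Let $\mathbb F=\mathbb R$ or $\mathbb C$, and let $1\le k\le n$. For a real function $f$ on $\mathbb F^n$, put $\mathcal Hf=D^2f$ in the real case and $\mathcal Hf=4(f_{z_i\bar z_j})$ in the complex case. In both cases $\operatorname{tr}\mathcal Hf=\Delta f$. Let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues, and let $\Gamma_k$ be the component of $\{\sigma_k>0\}$ containing the identity matrix.

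Call a bounded convex domain $\Omega$ *strongly convex* if its boundary is smooth with positive principal curvatures. On such a domain there is a unique $\lambda=\lambda(\Omega)>0$ for which
$$
\sigma_k(\mathcal Hu)=\lambda(-u)^k,\quad \mathcal Hu\in\Gamma_k,\quad u<0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega \tag{1}
$$
has a solution $u\in C^\infty(\Omega)\cap C^1(\overline\Omega)$. This *eigenfunction* is unique up to a positive factor. See Lions [15] and Wang [18] for $\mathbb F=\mathbb R$, and Badiane–Zeriahi [1] and Chu–Liu–McCleerey [9] for $\mathbb F=\mathbb C$. The Monge–Ampère case is $k=n$. The question is whether $-u$ is log-concave.

### Previous results

- For $k=1$, log-concavity is due to Brascamp and Lieb [6]. For strictness see [7, 12].
- For $\mathbb F=\mathbb C$, Zhang and Zhou [19] proved strict log-concavity when $k=n=2$. Chen, Li and Ma [8] proved it for $k=2$ and all $n$, and deduced a Brunn–Minkowski inequality for $\lambda$.
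- For $\mathbb F=\mathbb R$ and $k=2$, it was proved by Liu, Ma and Xu [16] for $n=3$ (see also Salani [17]), and by Li, Ma, Qiu and Salani [13, 14] for $n\ge4$. For $\mathbb F=\mathbb R$ and $k=n$ it is immediate, since $u$ is convex.

The paper [14] also constructs a solution of a different equation, $\sigma_3(D^2u)=1$ in a strongly convex domain of $\mathbb R^4$, with zero boundary values and a nonconvex sublevel set. To my knowledge, the question for (1) was open in every case not listed above. In particular, it was open for the complex Monge–Ampère operator in each dimension $n\ge3$.

### New results

**Theorem 1.** *Let $\mathbb F=\mathbb C$ and $3\le k\le n$. There is a strongly convex domain in $\mathbb C^n$, with real-analytic boundary, whose eigenfunction $u$ has a nonconvex sublevel set. In particular, $\Psi(u)$ is not convex for any strictly increasing function $\Psi$.*

Together with the cited results for $k\le2$, this gives the exact range of the Zhang–Zhou theorem.

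**Corollary.** *For the complex $k$-Hessian operator in $\mathbb C^n$, the following are equivalent:*

1. *$-\log(-u)$ is strictly convex for every strongly convex domain;*
2. *$u$ has convex sublevel sets for every strongly convex domain;*
3. *$k\le2$.*

*For the complex Monge–Ampère operator, these statements hold if and only if $n\le 2$.*

The same method answers the log-concavity question for real Hessian operators stated in the introduction of [14].

**Theorem 2.** *Let $\mathbb F=\mathbb R$ and $3\le k\le n-1$. There is a strongly convex domain in $\mathbb R^n$, with real-analytic boundary, for which $-u$ is not log-concave. Hence log-concavity holds on all strongly convex domains if and only if $k\in\{1,2,n\}$.*

By Theorem 1, the route to the Brunn–Minkowski inequality taken in [8] is not available for the complex Monge–Ampère operator when $n\ge3$. We prove the inequality by another method for *circled* domains, that is, domains with $e^{i\theta}\Omega=\Omega$ for all real $\theta$.

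**Theorem 3.** *Let $\mathbb F=\mathbb C$ and $k=n$. If $\Omega_0,\Omega_1\subset\mathbb C^n$ are strongly convex and circled, then for $0\le t\le 1$,*
$$
\lambda\big((1-t)\Omega_0+t\Omega_1\big)^{-1/(2n)}\ge(1-t)\lambda(\Omega_0)^{-1/(2n)}+t\lambda(\Omega_1)^{-1/(2n)}.
$$

We do not decide whether this inequality holds without symmetry when $n\geq3$.

### Method

Our counterexamples are smoothed, very long polytopes whose cross-sections are $k$-dimensional boxes. We bound the exponential decay rate of $u$ from both sides in terms of the side lengths of the box. The eigenvalue contributes an error of order at most $(\text{volume of the box})^{2/k}$. If $k-1$ sides have length of order $t$, this error is $O(t^\gamma)$, where
$$
\gamma=\frac{2(k-1)}k .
$$
We have $\gamma>1$ exactly when $k\ge3$, and then the error is too small to restore convexity.

The limiting argument uses Evans's perturbed test function method [10]. Elongated domains were used for counterexamples to quasiconcavity in semilinear problems by Hamel, Nadirashvili and Sire [11].

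## 2. Eigenfunctions on stretched polytopes

### 2.1. Algebraic preliminaries

We use two standard facts about a matrix $A\in\Gamma_k$. First, if $B\ge A$, then $B\in\Gamma_k$ and $\sigma_k(B)\ge\sigma_k(A)$. Second, $\operatorname{tr}A\ge\sigma_k(A)^{1/k}$, by Maclaurin's inequality.

Write $\partial f=\nabla f$ in the real case and $\partial f=2(f_{z_j})_j$ in the complex case. Set
$$
\mathcal Af=\mathcal Hf-\partial f\,(\partial f)^* .
$$
For $v=-\log(-u)$, problem (1) says that $\mathcal Av\in\Gamma_k$, $\sigma_k(\mathcal Av)=\lambda$, and $v\to+\infty$ at $\partial\Omega$. If $V$ is smooth, then $\mathcal Av\ge\mathcal AV$ at a local minimum of $v-V$. The reverse inequality holds at a local maximum.

Split $\mathbb F^n=\mathbb R^k_x\times\mathbb R^m_y$, and define seminorms $N_1,\dots,N_k$ on $\mathbb R^m$, as follows.

- **Real case.** Here $m=n-k$, the vector $x$ consists of the first $k$ coordinates, and $N_j(a)=|a|$.
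- **Complex case.** Here $m=2n-k$ and $z_j=x_j+iy_j$ for $j\le k$. The remaining $y_l$ are the real and imaginary parts of $z_{k+1},\dots,z_n$. We put $N_j(a)^2=a_j^2+\sum_{l>k}a_l^2$.

For a real diagonal matrix $D$ and a vector $p$, expansion in principal minors gives
$$
\sigma_k(D-pp^*)=\sigma_k(D)-\sum_{j=1}^n\sigma_{k-1}(D|j)\,|p_j|^2, \tag{2}
$$
where $D|j$ omits the $j$-th diagonal entry. Suppose $V=\sum_{j=1}^kf_j(x_j)+a\cdot y$ with all $f_j''>0$. Taking $D=\operatorname{diag}(f_1'',\dots,f_k'',0,\dots,0)$ and $p=\partial V$ gives
$$
\sigma_k(\mathcal AV)=\Big(\prod_{j=1}^kf_j''\Big)\Big(1-\sum_{j=1}^kX_j\Big),
\qquad X_j=\frac{(f_j')^2+N_j(a)^2}{f_j''}. \tag{3}
$$
If $\sum X_j<1$, then $\mathcal AV\in\Gamma_k$. Indeed, $D\in\Gamma_k$ and $\sigma_k(D-spp^*)>0$ for $0\le s\le1$.

### 2.2. The domains

Let $Y\subset\mathbb R^m$ be a product of nondegenerate compact intervals. Let $w_1,\dots,w_k$ be affine functions that are positive on $Y$. Consider the convex polytope
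$$
P=\{(x,y):\ y\in Y,\ |x_j|\le\tfrac\pi2w_j(y)\ \text{ for }1\le j\le k\}.
$$
Let $d_i$ be the signed distances to its facet hyperplanes, positive inside $P$. For large integers $L$, define
$$
G_L=\Big\{\sum_i e^{-L^3d_i}<1\Big\},\qquad \Omega_L=\{(x,Ly):(x,y)\in G_L\}.
$$
The defining function of $G_L$ has positive definite Hessian. Hence $\Omega_L$ is strongly convex with real-analytic boundary. Moreover,
$$
\{q\in P:\operatorname{dist}(q,\partial P)\ge L^{-2}\}\subset G_L\subset P. \tag{4}
$$

Let $\lambda_L$ and $u_L$ be the eigenvalue and eigenfunction of $\Omega_L$, with $\min u_L=-1$. Put $v_L=-\log(-u_L)$ and
$$
h(y,a)=\sum_{j=1}^kw_j(y)N_j(a),\qquad W=\prod_{j=1}^kw_j,\qquad \mu=\frac{W}{\max_YW}.
$$
Call a piecewise $C^1$ path $y(s)$ in $Y$ *admissible* if $a\cdot\dot y(s)\le h(y(s),a)$ for all $a\in\mathbb R^m$. Call a function *quasiconvex* if all its sublevel sets are convex.

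**Proposition 4.** *There are constants $C_k,c_k>0$, depending only on $k$, with the following property. If $v_L$ is quasiconvex for infinitely many $L$, then there is a Lipschitz quasiconvex function $S$ on $Y$ satisfying (a) and (b).*

**(a)** *If $\varphi$ is smooth and $S-\varphi$ attains its minimum over $Y$ at $y_0$, possibly a boundary point, then*
$$
h(y_0,\nabla\varphi(y_0))\ge1-C_k\,\mu(y_0)^{2/k}.
$$

**(b)** *For every admissible path $y:[0,\tau]\to Y$,*
$$
S(y(\tau))-S(y(0))\le\int_0^\tau\big(1-c_k\,\mu(y(s))^2\big)\,ds.
$$

*If $v_L$ is convex for infinitely many $L$, then $S$ can be taken convex.*

### 2.3. Proof of Proposition 4

We work with large $L$ in the given sequence. In Steps 1 and 2, the constants $C,c,\rho_0$ may depend on $P$ but not on $L$.

**Step 1. A Harnack inequality.** Write $U=-u_L$ and $d(z)=\operatorname{dist}(z,\partial\Omega_L)$, and put $\rho_L=L^{-k-2}$. We claim that
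$$
v_L(z')\le v_L(z)+C|z-z'|+C\log L
\qquad\text{for }z,z'\in\Omega_L\text{ with }d(z')\ge\rho_L. \tag{5}
$$

We have $d\le C$, and the diameter $\Lambda$ of $\Omega_L$ satisfies $1\le\Lambda\le CL$. By (4), every $z\in\Omega_L$ lies within distance $C$ of a point $\hat z$ with $d(\hat z)\ge\rho_0>0$. Indeed, one can take $\hat z=(0,\hat y)$ with $\hat y\in LY$ at distance at least $1$ from $\partial(LY)$.

By Maclaurin's inequality, $-\Delta U\ge\lambda_L^{1/k}U>0$. So $U$ is superharmonic, and $\lambda_L^{1/k}$ is at most the first Dirichlet eigenvalue of the Laplacian on a ball of radius $\rho_0$. Thus $\lambda_L\le C$.

We next show that the convex set $K=\{U>1/2\}$ is not too thin. Let $\omega$ be its width in a unit direction $e$. Choose $z_0$ with $U(z_0)=1$, and set
$$
q(z)=\omega^{-2}\big(e\cdot(z-z_0)\big)^2+\Lambda^{-2}|z-z_0|^2.
$$
The function $U+q/8$ equals $1$ at $z_0$ and is at most $3/4$ on $\partial K$. It therefore has an interior maximum in $K$, where $\mathcal Hu_L\ge\mathcal Hq/8$. Consequently
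$$
\lambda_L\ge\sigma_k(\mathcal Hq/8)\ge4^{-k}\omega^{-2}\Lambda^{2-2k}.
$$
Thus $\omega\ge cL^{1-k}$ in every direction. By John's ellipsoid theorem, $K$ contains a ball of radius $L^{-k}$.

Now fix $z\in\Omega_L$. The convex set $\{U>U(z)/2\}$ contains both $z$ and this ball. Applying the homothety with centre $z$ and ratio $1/\Lambda$, we see that it contains a ball $B(z_1,\rho_L)$ with $|z_1-z|\le1$.

Let $M(\xi)$ be the mean of $U$ over $B(\xi,d(\xi)/2)$, and let $\nu=k+m$ be the real dimension. Then
$$
M(z_1)\ge c\rho_L^{\nu}\,U(z),\qquad U(z')\ge M(z'). \tag{6}
$$
If $|\xi-\xi'|\le d(\xi)/4$, then
$$
B(\xi,d(\xi)/2)\subset B(\xi',3d(\xi)/4)\subset\Omega_L,\qquad d(\xi')/2\le3d(\xi)/4.
$$
Ball means of a superharmonic function decrease with the radius, so $M(\xi')\ge(2/3)^\nu M(\xi)$.

Apply this repeatedly along the polygonal path $z_1,\hat z_1,\hat z',z'$. Since $d$ is concave, the first and last segments need $O(\log L)$ steps. The middle segment needs $O(1+|z-z'|)$ steps. Together with (6), this proves (5).

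**Step 2. The limit.** Put $s_L(x,y)=L^{-1}v_L(x,Ly)$ on $G_L$, so that $\min s_L=0$. By (4) and (5),
$$
s_L(x',y')\le s_L(x,y)+C|y-y'|+C\frac{\log L}{L} \tag{7}
$$
for all $(x,y)\in G_L$ and all $(x',y')\in P$ at distance at least $2L^{-2}$ from $\partial P$.

By the Arzelà–Ascoli argument, a subsequence of $s_L$ converges locally uniformly in the interior of $P$ to a Lipschitz function $S$ of $y$ alone. Extend $S$ continuously to $Y$. Quasiconvexity and convexity pass to the limit. We may also assume that $\lambda_L\to\lambda_\infty\ge0$.

Using (7) with a fixed interior point $(0,y')$, and then letting $y'\to y$, we get
$$
\liminf_L s_L(x_L,y_L)\ge S(y)\qquad\text{whenever }(x_L,y_L)\in G_L,\ y_L\to y\in Y. \tag{8}
$$

**Step 3. Test functions from below.** Suppose that $S-\varphi$ attains its minimum at $y_0\in Y$. Put $a=\nabla\varphi(y_0)$ and $\delta=1-h(y_0,a)$. We claim that
$$
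\delta\le4k\big(\lambda_\infty W(y_0)^2\big)^{1/k}. \tag{9}
$$
We may assume $\delta>0$. Subtracting $|y-y_0|^2$ from $\varphi$ makes the minimum strict.

Choose $b_j>w_j(y_0)$ so close to $w_j(y_0)$ that $\alpha_j=b_jN_j(a)$ satisfy $\delta':=1-\sum\alpha_j>0$. Define
$$
\kappa_j=\alpha_j+\frac{\delta'}{2k},\qquad f_j(x_j)=-\kappa_j\log\cos(x_j/b_j),
$$
and
$$
V_L(x,y)=\sum_jf_j(x_j)+L\varphi(y/L). \tag{10}
$$
For small $\rho>0$, the $f_j$ are smooth near the compact set $P\cap\{|y-y_0|\le\rho\}$.

Since $v_L\to+\infty$ at $\partial\Omega_L$, the function $(v_L-V_L)(x,Ly)$ attains its minimum over $G_L\cap\{|y-y_0|\le\rho\}$ at some point $(x_L,y_L)$. By (8), the interior convergence, and the strictness of the minimum, $y_L\to y_0$. So $(x_L,Ly_L)$ is an interior local minimum of $v_L-V_L$, even when $y_0\in\partial Y$. At this point $\mathcal Av_L\ge\mathcal AV_L$.

Along a subsequence $x_L\to x_0$. The matrices $\mathcal AV_L(x_L,Ly_L)$ then converge to $\mathcal AV(x_0)$, where $V=\sum f_j+a\cdot y$. With $\theta_j=x_j/b_j$, we have
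$$
f_j''\ge\frac{\kappa_j}{b_j^2},\qquad X_j=\kappa_j\sin^2\theta_j+\frac{\alpha_j^2}{\kappa_j}\cos^2\theta_j\le\kappa_j.
$$
Also $\sum\kappa_j=1-\delta'/2\ge1/2$. Hence one $\kappa_j$ is at least $1/(2k)$, and all are at least $\delta'/(2k)$. By (3), $\mathcal AV(x_0)\in\Gamma_k$. Since $\Gamma_k$ is open, monotonicity of $\sigma_k$ gives
$$
\lambda_\infty\ge\sigma_k(\mathcal AV(x_0))\ge\frac{\delta'}2\prod_j\frac{\kappa_j}{b_j^2}\ge\Big(\frac{\delta'}{4k}\Big)^k\prod_jb_j^{-2}.
$$
Letting $b_j\downarrow w_j(y_0)$ proves (9). Taking $\varphi=0$ in (9) gives
$$
\lambda_\infty(\max W)^2\ge(4k)^{-k}. \tag{11}
$$

**Step 4. Test functions from above.** Suppose that $S-\varphi$ has a local maximum at an interior point $y_0$ of $Y$. Define $a$ and $\delta$ as in Step 3. We claim that
$$
\lambda_\infty W(y_0)^2\le C_0\,\delta, \tag{12}
$$
where $C_0$ depends only on $k$. We may assume that the maximum is strict.

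Put $b_j=w_j(y_0)$ and $\alpha_j=b_jN_j(a)$. Fix $\eta>\max(\delta,0)$, and put $\kappa_j=\alpha_j+\eta$. Let
$$
\chi(\theta)=\tfrac14(\cos\theta)^{-1/2},\qquad|\theta|<\pi/2.
$$
Since $\cos\theta\ge1-2\theta/\pi$ on $[0,\pi/2]$, we have $\int_0^{\pi/2}\chi\le\pi/4$. Define new functions $f_j$ parametrically by
$$
x_j=\frac{b_j}{\kappa_j}\int_0^{\theta_j}(\alpha_j+\eta\chi(\theta))\,d\theta,\qquad f_j'(x_j)=\frac{\kappa_j}{b_j}\tan\theta_j,\qquad f_j(0)=0.
$$
Each $f_j$ is smooth and nonnegative on an open interval $I_j$ whose closure lies in $(-\pi b_j/2,\pi b_j/2)$. It tends to $+\infty$ at both ends of $I_j$, because $df_j=(\alpha_j+\eta\chi)\tan\theta_j\,d\theta_j$.

Direct computation gives
$$
f_j''=\frac{\kappa_j^2}{b_j^2\cos^2\theta_j\,(\alpha_j+\eta\chi(\theta_j))},
\qquad\text{so}\qquad
\frac{\kappa_j}{b_j^2}\le f_j''\le\frac{4\kappa_j}{b_j^2\cos^2\theta_j}. \tag{13}
$$
Using $\alpha_j^3/\kappa_j^2\ge\alpha_j-2\eta$, we also get
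$$
X_j=(\alpha_j+\eta\chi(\theta_j))\Big(\sin^2\theta_j+\frac{\alpha_j^2}{\kappa_j^2}\cos^2\theta_j\Big)\ge\alpha_j-2\eta+\eta\chi(\theta_j)\sin^2\theta_j. \tag{14}
$$

Define $V_L$ by (10) with these $f_j$. For small $\rho$, the set $\prod I_j\times\{|y-y_0|\le\rho\}$ is relatively compact in the interior of $P$. The function $(v_L-V_L)(x,Ly)$ attains its maximum on this set at a point $(x_L,y_L)$. By uniform convergence of $s_L$, we have $y_L\to y_0$. So at $(x_L,Ly_L)$,
$$
\mathcal Av_L\le\mathcal AV_L\le D+\epsilon_LI-pp^*,
$$
where $D=\operatorname{diag}(f_1'',\dots,f_k'',0,\dots,0)$, $p=\partial V_L$, and $0\le\epsilon_L=O(1/L)$.

By the lower bound in (13), $\sigma_k(D+\epsilon_LI)=(1+o(1))\prod f_j''$ uniformly in $x$. Also $\sigma_{k-1}((D+\epsilon_LI)|j)\ge\sigma_{k-1}(D|j)$, and $\nabla\varphi(y_L)\to a$. Hence (2), (3) and (14) give, for large $L$,
$$
0<\lambda_L\le\Big(\prod_jf_j''\Big)\Big(1-\sum_jX_j+o(1)\Big)
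\le\eta\Big(\prod_jf_j''\Big)\Big(2k+1-\sum_j\chi(\theta_j)\sin^2\theta_j\Big).
$$
The $o(1)$ term is uniform in $x$, and it is absorbed because $\delta<\eta$.

The last factor must be positive. This bounds each $\cos\theta_j$ below by a positive constant depending only on $k$. The upper bound in (13) now yields
$$
\lambda_\infty W(y_0)^2\le C_0\,\eta\prod_j(\alpha_j+\eta).
$$
Let $\eta\downarrow\max(\delta,0)$. Since $\lambda_\infty>0$ by (11), we must have $\delta>0$. Then $\alpha_j+\delta\le1$ for each $j$, and (12) follows.

**Step 5. Conclusion.** The points $y_0$ to which Step 4 applies are dense in $Y$. To see this, maximize $S-A|y-y_1|^2$ for an interior point $y_1$ and large $A$. Since $\delta\le1$, (12) gives $\lambda_\infty(\max W)^2\le C_0$. Together with (9), this proves (a).

By (11) and (12), $S$ is a viscosity subsolution of
$$
h(y,\nabla S)\le1-c_k\mu(y)^2,\qquad c_k=(4k)^{-k}/C_0,
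$$
in the interior of $Y$. As $S$ is Lipschitz, this inequality holds almost everywhere [2, Chapter II.1].

Along an admissible path in the interior of $Y$, the mollification of $S$ at scale $\epsilon$ therefore has derivative at most $1-c_k\mu^2+O(\epsilon)$. Integrating and letting $\epsilon\to0$ proves (b) for such paths. For a path that meets $\partial Y$, first contract it by a factor $1-\epsilon'$ towards an interior point. This adds an error $O(\epsilon')$, and we let $\epsilon'\to0$. ∎

## 3. Proof of Theorem 1

Let $\mathbb F=\mathbb C$ and $3\le k\le n$, so that $4/3\le\gamma<2$. Write $y=(r,t,y'')$, where $r=\operatorname{Im}z_1$ and $t=\operatorname{Im}z_2$.

**The polytope.** Fix $\beta\in(0,1)$, depending only on $k$, such that
$$
C_k\big(4(2\beta)^{k-2}\big)^{2/k}\le\tfrac12 .
$$
For small $\varepsilon>0$, put
$$
\ell=\log(1/\varepsilon),\qquad T=(\ell+1)(1+1/\varepsilon),\qquad R=\frac{T}{\beta\varepsilon}.
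$$
Take
$$
Y=[-R,0]\times[\varepsilon,\tfrac12]\times[-1,1]^{m-2},
$$
$$
w_1=1-t,\qquad w_2=t,\qquad w_3=\dots=w_k=\beta t-\frac rR.
$$

We show that if $\varepsilon$ is small enough, depending only on $k$, then $v_L$ fails to be quasiconvex for all large $L$. Suppose otherwise, and let $S$ be given by Proposition 4.

We have $\frac14\le\max W\le2^{k-4}$. If $r\ge-T$, then $w_j\le2\beta t$ for $j\ge3$. Therefore
$$
C_k\mu^{2/k}\le\tfrac12t^\gamma\quad\text{for }r\ge-T,
\qquad\quad c_k\mu^2\ge c't^{2k-2}\quad\text{on }Y, \tag{15}
$$
where $c'>0$ depends only on $k$.

For all $a$ we have $h(y,a)\ge(1-t)|a_1|+t|a_2|$, with equality when $a=(a_1,a_2,0,\dots,0)$. In particular, a path with $y''$ constant is admissible if
$$
|\dot r|\le1-t,\qquad|\dot t|\le t.
$$

**A contact point with small $t$.** Choose a smooth function $g$ with $1\le g'\le1+3\varepsilon$, such that $g'=1+3\varepsilon$ for $r\le-\ell-1$ and $g'=1$ for $r\ge-\ell$. Set
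$$
\varphi=g(r)+t-\tfrac12t^\gamma.
$$
Let $(r_*,t_*,y_*'')$ minimize $S-\varphi$ over $Y$, and let $S_*$ be the value of $S$ there. From now on we fix $y''=y''_*$ and omit it. Thus
$$
S(r,t)-S_*\ge\varphi(r,t)-\varphi(r_*,t_*). \tag{16}
$$

We first check that $r_*\ge-T$. Suppose $r_*=-\ell-1-b$ with $b>0$. An admissible path goes from $(r_*,t_*)$ to $(r_*,\varepsilon)$ in time at most $\ell$. It continues to $(-\ell-1,\varepsilon)$ in time $b/(1-\varepsilon)\le(1+2\varepsilon)b$. By (b) and (16),
$$
\ell+(1+2\varepsilon)b\ge(1+3\varepsilon)b-\tfrac12.
$$
So $b\le(\ell+1)/\varepsilon$, which gives $r_*\ge-T$.

We may therefore combine (a) with (15). Since $\varphi_r,\varphi_t>0$, we obtain
$$
(1-t_*)g'(r_*)+t_*-\tfrac\gamma2t_*^\gamma\ge1-\tfrac12t_*^\gamma .
$$
Hence $(1-t_*)(g'(r_*)-1)\ge t_*^\gamma/6>0$. It follows that
$$
r_*<-\ell,\qquad t_*^\gamma\le18\varepsilon. \tag{17}
$$
In particular, we may assume $t_*\le1/4$.

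**Two points in one sublevel set.** Put
$$
\tau=\log\frac1{2t_*}\le\ell,\qquad c''=\min\Big(\frac12,\ c'\int_{1/4}^{1/2}t^{2k-3}\,dt\Big).
$$
The constant $c''>0$ depends only on $k$. We follow two admissible paths from $(r_*,t_*)$.

The first has $\dot r=1-t_*$ and $\dot t=0$, and runs for time $\tau$. Its endpoint $Q_0=(r_0,t_*)$ satisfies
$$
S(Q_0)\le S_*+\tau,\qquad r_0+t_*=r_*+t_*+\tau-t_*\tau. \tag{18}
$$

The second starts with $\dot r=1-t$ and $\dot t=t$, and reaches $t=1/2$ at time $\tau$. During this time $r+t$ increases by $\tau$. By (b) and (15), $S$ increases by at most $\tau-c''$. We then continue with $\dot r=1/2$ and $\dot t=0$ for time $c''$. The endpoint $Q_1=(r_1,\frac12)$ satisfies
$$
S(Q_1)\le S_*+\tau,\qquad r_1+\tfrac12=r_*+t_*+\tau+\tfrac12c''. \tag{19}
$$

Along both paths $r_*\le r\le r_*+\tau<0$, so they stay in $Y$.

**The contradiction.** For $0<s<1$, let $Q_s=(1-s)Q_0+sQ_1=(r_s,t_s)$. Quasiconvexity gives $S(Q_s)\le S_*+\tau$. Using (16), $g'\ge1$, (18) and (19), we find
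$$
\tau\ge S(Q_s)-S_*\ge(r_s+t_s)-(r_*+t_*)-\tfrac12t_s^\gamma
\ge\tau-t_*\tau+\tfrac12c''s-\tfrac12t_s^\gamma .
$$
Since $t_s\le t_*+s$, this gives
$$
c''s\le2t_*\log\frac1{2t_*}+(t_*+s)^\gamma. \tag{20}
$$
Because $\gamma>1$, we can fix $s$, depending only on $k$, with $s^\gamma<c''s$. By (17), $t_*\to0$ as $\varepsilon\to0$. So (20) is false for small $\varepsilon$.

For such $\varepsilon$ and all large $L$, the eigenfunction of $\Omega_L$ therefore has a nonconvex sublevel set. ∎

## 4. Proof of Theorem 2

Let $\mathbb F=\mathbb R$ and $3\le k\le n-1$, so that $m\ge1$. Write $y=(t,y'')$, and take
$$
Y=[\varepsilon,\tfrac1{2k}]\times[-1,1]^{m-1},\qquad w_1=1-kt,\qquad w_2=\dots=w_k=t.
$$
Then $h(y,a)=(1-t)|a|$. Since $W\le t^{k-1}$ and $\max W\ge\frac12(2k)^{1-k}$, we have $C_k\mu^{2/k}\le C't^\gamma$, with $C'$ depending only on $k$.

As $\gamma>1$, we can fix $t_1\in(0,\frac1{2k})$ with $C't_1^\gamma\le t_1/2$. Then fix $\varepsilon\in(0,t_1)$ such that
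$$
\frac1{1-\varepsilon}<1+\frac{t_1}2. \tag{21}
$$

Suppose that $v_L$ is convex for infinitely many $L$, and let $S$ be the convex function from Proposition 4. Then $F(t)=\min_{y''}S(t,y'')$ is convex on $[\varepsilon,\frac1{2k}]$. Applying (b) in both directions along lines parallel to the $t$-axis gives
$$
|F'(t)|\le\frac1{1-t}\quad\text{almost everywhere}. \tag{22}
$$

If $p$ is a subgradient of $F$ at $t$, then (a), applied to the linear function $\varphi=py_1$, gives
$$
(1-t)|p|\ge1-C't^\gamma. \tag{23}
$$
In particular, $F$ has no minimum point in $[\varepsilon,t_1]$. So every subgradient $p$ at $t_1$ is negative, and (23) gives
$$
p\le-\frac{1-t_1/2}{1-t_1}\le-\Big(1+\frac{t_1}2\Big).
$$
By convexity, $F'\le-(1+t_1/2)$ almost everywhere on $[\varepsilon,t_1]$. Near $t=\varepsilon$ this contradicts (21) and (22). Hence $v_L$ is not convex for large $L$.

The last assertion of the theorem follows from the results cited in Section 1. ∎

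## 5. Proof of Theorem 3

Berman and Berndtsson [3] proved Moser–Trudinger inequalities by combining plurisubharmonic (psh) geodesics with Berndtsson's theorem on Bergman kernels. We adapt this idea to a varying domain.

Normalize $dd^c$ so that $(dd^cf)^n=\det(\mathcal Hf)\,dV$ on $\mathbb C^n$. Besides standard Bedford–Taylor theory, we use three results.

- **Rayleigh formula** [1, Theorem 1.2]. On a smooth bounded strongly pseudoconvex domain, $\lambda(\Omega)$ is the infimum of $\int(-f)(dd^cf)^n\big/\int(-f)^{n+1}dV$ over nonzero $f$ in Cegrell's class $\mathcal E^1(\Omega)$. This class contains every negative psh function bounded below by a multiple of $-\operatorname{dist}(\cdot,\partial\Omega)$.
- **Dirichlet problem** [5]. Let $\mathcal D\subset\mathbb C^{n+1}$ be bounded and hyperconvex, and let $\psi$ be psh in $\mathcal D$ and continuous on $\overline{\mathcal D}$. Then there is a unique psh function $\Phi\in C(\overline{\mathcal D})$ with $(dd^c\Phi)^{n+1}=0$ and $\Phi=\psi$ on $\partial\mathcal D$. It satisfies $\Phi\ge\psi$.
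- **Berndtsson's theorem** [4, Theorem 1.1]. Let $\mathcal D\subset\mathbb C_\zeta\times\mathbb C^n_z$ be pseudoconvex, and let $\phi$ be psh in $\mathcal D$. If $K_\zeta$ is the Bergman kernel of the fibre over $\zeta$ with weight $e^{-\phi(\zeta,\cdot)}$, then $\log K_\zeta(z,z)$ is psh or identically $-\infty$.

The domains $\Omega_t=(1-t)\Omega_0+t\Omega_1$ are strongly convex and circled, and they contain $0$. Let $u_0,u_1$ be the eigenfunctions of $\Omega_0,\Omega_1$, normalized by $\int(-u_i)^{n+1}dV=1$. By uniqueness, they are invariant under $z\mapsto e^{i\theta}z$.

**The interpolating function.** Write $t=\log|\zeta|$, and set
$$
\mathcal D=\{(\zeta,z):0<t<1,\ z\in\Omega_t\}.
$$
With $h_i$ the support function of $\Omega_i$, define
$$
\varrho(\zeta,z)=\max_{|\xi|=1}\big(\xi\cdot z-(1-t)h_0(\xi)-th_1(\xi)\big).
$$
This is a continuous maximum of pluriharmonic functions, and it equals $-\operatorname{dist}(z,\partial\Omega_t)$ in $\mathcal D$. The function $\max(\varrho,-t,t-1)$ shows that $\mathcal D$ is hyperconvex.

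Choose an integer $B$ with $\Omega_1\subset B\Omega_0$ and $\Omega_0\subset B\Omega_1$. Then $\Omega_t\subset e^{Bt}\Omega_0\cap e^{B(1-t)}\Omega_1$. Hence
$$
\psi=\max\Big(A\varrho,\ \ u_0(\zeta^{-B}z)-At,\ \ u_1\big((\zeta/e)^Bz\big)-A(1-t)\Big)
$$
is psh in $\mathcal D$ and continuous on its closure. For large $A$, it equals $u_0$ at $t=0$, equals $u_1$ at $t=1$, and vanishes where $z\in\partial\Omega_t$.

Let $\Phi$ solve the Dirichlet problem with these boundary values. By uniqueness, $\Phi(\zeta,z)=\Phi_t(z)$ depends on $\zeta$ only through $t$, and it is invariant under $z\mapsto e^{i\theta}z$. Also $A\varrho\le\Phi<0$ in $\mathcal D$, so $\Phi_t\in\mathcal E^1(\Omega_t)$.

**The denominator.** Let $J(t)=\int_{\Omega_t}(-\Phi_t)^{n+1}dV$. The weight $\phi=-(n+1)\log(-\Phi)$ is psh and circle invariant. For a holomorphic function $F$ on $\Omega_t$, the mean of $|F|^2$ over each circle $\{e^{i\theta}z\}$ is at least $|F(0)|^2$. Hence $K_\zeta(0,0)=1/J(t)$.

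By Berndtsson's theorem, $-\log J$ is convex in $t$. Since $J$ is continuous and $J(0)=J(1)=1$, we get $J(t)\ge1$.

**The numerator.** For $\epsilon>0$, put
$$
\chi_\epsilon=\max(\Phi,-\epsilon)-\Phi=(-\Phi-\epsilon)_+,\qquad E_\epsilon(t)=\int_{\Omega_t}\chi_\epsilon\,(dd^c\Phi_t)^n.
$$
The support of $\chi_\epsilon$ stays away from $\{z\in\partial\Omega_t\}$. The Monge–Ampère operator is continuous under locally uniform convergence, so $E_\epsilon$ is continuous on $[0,1]$.

Let $\eta(\zeta)\ge0$ be a test function on the annulus $1<|\zeta|<e$. Then
$$
\int E_\epsilon\,dd^c\eta
=\int_{\mathcal D}\chi_\epsilon\,(dd^c\Phi)^n\wedge dd^c\eta
=\int_{\mathcal D}\eta\,dd^c\max(\Phi,-\epsilon)\wedge(dd^c\Phi)^n\ge0.
$$
The first equality is Fubini's theorem when $\Phi$ is smooth, and it follows in general by mollifying $\Phi$. The second uses integration by parts and $(dd^c\Phi)^{n+1}=0$.

Thus $E_\epsilon$ is subharmonic in $\zeta$, hence convex in $t$. At the endpoints, $E_\epsilon(i)\le\int(-u_i)(dd^cu_i)^n=\lambda(\Omega_i)$. Letting $\epsilon\downarrow0$ and using the Rayleigh formula, we obtain
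$$
\lambda(\Omega_t)\le\frac1{J(t)}\int_{\Omega_t}(-\Phi_t)(dd^c\Phi_t)^n\le(1-t)\lambda(\Omega_0)+t\lambda(\Omega_1). \tag{24}
$$

Finally, $\lambda(s\Omega)=s^{-2n}\lambda(\Omega)$. Put $a_i=\lambda(\Omega_i)^{-1/(2n)}$ and $a_t=(1-t)a_0+ta_1$. Apply (24) to $\Omega_0/a_0$ and $\Omega_1/a_1$ with parameter $ta_1/a_t$. This gives $\lambda(\Omega_t/a_t)\le1$, which is the stated inequality. ∎
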